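\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\pt}{\partial}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Soliton and radiation for gKdV]{Solutions near the soliton for the focusing, mass-critical generalized KdV equation, up to twice the soliton mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $L^2$ solutions of the focusing, mass-critical generalized KdV equation whose mass is less than twice the mass of the soliton. We prove that such a solution either moves away from the soliton, even in the weak topology, or splits in $L^2$ into one soliton and a free wave. The free wave need not be small, and the range of masses is optimal. In the same range we obtain this splitting, with no closeness assumption, for every finite energy solution that blows up faster than the self-similar rate.
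\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns real solutions of the focusing, mass-critical generalized KdV equation
\begin{equation}\label{kdv}
u_t=-(u_{xx}+u^5)_x,\qquad u(0,x)=u_0\in L^2(\R).
\end{equation}
The flow conserves the mass and, for $H^1$ data, the energy,
$$
M(u)=\int u^2\,dx,\qquad E(u)=\int \frac12u_x^2-\frac16u^6\,dx.
$$
Translations and dilations act on the data through the group $G$ of unitary maps
$$
g_{x_0,\lambda}f(x)=\lambda^{-1/2}f\Big(\frac{x-x_0}{\lambda}\Big).
$$
The soliton is the solution $Q(x-t)$, where
$$
Q(x)=3^{1/4}\sech^{1/2}(2x),\qquad Q''+Q^5=Q,\qquad M(Q)=\frac{\sqrt3\,\pi}{2}.
$$

Martel and Merle \cite{MM1,MM2,MM3} and Merle \cite{Me} developed the $H^1$ theory for masses close to $M(Q)$. In particular, \cite{MM3} shows that in this range a solution that blows up converges weakly to $\pm Q$ modulo $G$, and that finite time blowup is faster than self-similar. Martel, Merle and Rapha\"el \cite{MMR} classified the flow near $Q$ for data that decay on the right.

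For $L^2$ data, Dodson and Gavrus \cite{DG} proved that no solution with $M(u)<M(Q)$ remains within a small $L^2$ distance $\delta$ of $Q$, modulo $G$, throughout its lifespan. Two recent papers go much further. Zhang, Liu and Li \cite{ZLL} proved scattering for $M(u)<M(Q)$ and classified the solutions with $M(u)=M(Q)$. The preprint \cite{Near} also proves scattering below $M(Q)$, and it establishes soliton resolution for $M(u)\le M(Q)+\delta_0$, where $\delta_0$ is a small constant. Under this assumption the mass that accompanies the soliton is small.

Here we treat all masses below $2M(Q)$. The solution may then be far from $Q$ in norm, so we measure closeness by
$$
\|f\|_w=\|\sech(x)f\|_{H^{-1}}\le\|f\|_{L^2}.
$$
On bounded subsets of $L^2$ this norm induces the weak topology.

\begin{definition}
A solution $u$ is weakly $\delta$-close to $Q$ on an interval $J$ if for each $t\in J$ there are $g\in G$ and $\iota\in\{-1,1\}$ such that $\|\iota g^{-1}u(t)-Q\|_w\le\delta$.
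\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
For every $m<2M(Q)$ there is $\delta>0$ with the following property. Let $u$ be an $L^2$ solution of \eqref{kdv} with $M(u)\le m$ and forward lifespan $[0,T)$, $T\le\infty$, which is weakly $\delta$-close to $Q$ on $[0,T)$. Then there are a sign $\iota$, a locally absolutely continuous path $g(t)=g_{x(t),\lambda(t)}$, and $u_+\in L^2$ such that
\begin{equation}\label{res}
\lim_{t\to T}\big\|u(t)-\iota g(t)Q-e^{-t\pt_x^3}u_+\big\|_{L^2}=0,\qquad M(u)=M(Q)+M(u_+).
\end{equation}
Moreover, $g(t)^{-1}u(t)\to\iota Q$ in $L^2_{\rm loc}$ as $t\to T$, and
\begin{equation}\label{par}
\int_0^T\big(|\lambda^2\lambda_t|^2+|\lambda^2x_t-1|^2\big)\frac{dt}{\lambda^3}<\infty .
\end{equation}
\end{theorem}

No regularity or decay is assumed, and finite time blowup is included. Since \eqref{res} forces $M(u)\ge M(Q)$, Theorem \ref{main} contains the theorem of \cite{DG}. Conversely, its conclusions imply its hypothesis for $t$ near $T$.

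The bound $2M(Q)$ is optimal. Martel \cite{Ma} constructed a solution that converges in $H^1$, as $t\to\infty$, to a sum of two solitons with different speeds. It has mass $2M(Q)$, and for any $\delta$ it is weakly $\delta$-close to $Q$ for large $t$. It does not satisfy \eqref{res}, because a free wave disperses.

We obtain Theorem \ref{main} in two steps. The first is a spacetime estimate near the soliton.

\begin{theorem}\label{decay}
Under the hypotheses of Theorem \ref{main} one can write $u(t)=\iota g(t)(Q+\ep)$ in such a way that $s=\int_0^t\lambda^{-3}dt'$ runs over $[0,\infty)$ and
$$
\int_0^\infty\Big(\int(\ep_y^2+\ep^2)e^{-|y|}\,dy+\Big|\frac{\lambda_s}{\lambda}\Big|^2+\Big|\frac{x_s}{\lambda}-1\Big|^2\Big)\,ds\le C(m).
$$
\end{theorem}

This is proved in Sections \ref{s.dec} and \ref{s.vir}, without a reduction to almost periodic solutions. We start from the localized virial identity of Martel and Merle \cite{MM1,MM3}, which leaves two terms uncontrolled. The first is $(\ep,Q)^2$. Up to small errors, it is the time derivative of $(\ep,Q)$ multiplied by an odd, truncated version of the linear functional used in \cite{MM2,DG}. The second is a weighted integral of $\ep^6$, which is not perturbative at a fixed time when $\ep$ is large. We absorb it on long time intervals, using the bound of \cite{ZLL} for the solution with data $\ep$.

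In the second step, Section \ref{s.rad}, we show that $u-\iota g(t)Q$ converges to a free wave. This uses local smoothing along the path of the soliton, an idea from the work of Tao \cite{Tao} and of Koch and Marzuola \cite{KM} on small perturbations of the quartic soliton.

For finite energy solutions that blow up, or that have nonpositive energy, the closeness hypothesis can be replaced by a condition on the rate alone.

\begin{theorem}\label{energy}
Let $u_0\in H^1$ with $0<M(u_0)<2M(Q)$, and let $[0,T)$ be the forward lifespan of $u$. Suppose that $E(u)\le0$, or that $\|u_x(t)\|_{L^2}\to\infty$ as $t\to T$. Put $d(t)=T-t$ if $T<\infty$, and $d(t)=t$ if $T=\infty$. Then the conclusions of Theorem \ref{main} hold on some interval $[t_0,T)$ if and only if
\begin{equation}\label{rate}
\lim_{t\to T}d(t)^{1/3}\|u_x(t)\|_{L^2}=\infty .
\end{equation}
\end{theorem}

Thus, below $2M(Q)$, every blowup that is faster than self-similar has the profile $\pm Q$ and concentrates exactly the mass $M(Q)$. When $T=\infty$, condition \eqref{rate} is automatic if $\|u_x(t)\|_{L^2}\to\infty$ or if $E(u)<0$. The proof, in Section \ref{s.en}, averages the local conservation of mass in the cumulative mass coordinate. This coordinate appears in Benguria and Loss \cite{BL}, and it was used for \eqref{kdv} at masses up to $M(Q)$ in \cite{ZLL}.

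One would like to remove the closeness hypothesis from Theorem \ref{main} for all solutions that do not scatter. Some restriction is needed. Oscillating wave packets reach the threshold of the focusing Schr\"odinger equation at mass $\sqrt{6/5}\,M(Q)$, see \cite{KKSV}, and strong soliton resolution fails for general data \cite{Fail}. The natural conjecture is that \eqref{res} holds for every $L^2$ solution of mass less than $\sqrt{6/5}\,M(Q)$ that does not scatter forward. We do not prove this conjecture, and we do not prove that \eqref{rate} holds for every finite time blowup solution below $2M(Q)$.

\section{Preliminaries}

\subsection{Notation and linear estimates}

We write $(f,h)$ for the $L^2$ inner product and $\|f\|_p$ for the $L^p(\R)$ norm. For a time interval $J$, set
$$
S(J)=L^5_xL^{10}_t(J\times\R),\qquad Z(J)=S(J)\cap L^6_tL^\infty_x(J\times\R).
$$
We use the estimates
\begin{equation}\label{lin}
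\|e^{-t\pt_x^3}f\|_{Z(\R)}\ls\|f\|_2,\qquad
\Big\|\int_Je^{t\pt_x^3}\pt_xF(t)\,dt\Big\|_2\ls\|F\|_{L^1_xL^2_t(J\times\R)}
\end{equation}
of Kenig, Ponce and Vega \cite{KPV}. The $L^6_tL^\infty_x$ bound is the usual consequence of the $|t|^{-1/3}$ decay of the Airy kernel. The next lemma is a form of the argument of Christ and Kiselev \cite{CK}; compare \cite[Lemma 2.2]{ZLL}.

\begin{lemma}\label{ck}
Let $\Phi:[t_0,t_1]\to L^2$ satisfy $\Phi(t_0)=0$ and $\|\Phi(t')-\Phi(t)\|_2^2\le\nu(t,t')$ for $t\le t'$. Suppose that $\nu$ is continuous, vanishes on the diagonal, and satisfies $\nu(t,t')+\nu(t',t'')\le\nu(t,t'')$. Then
$$
\|e^{-t\pt_x^3}\Phi(t)\|_{Z([t_0,t_1])}\ls\nu(t_0,t_1)^{1/2}.
$$
\end{lemma}

\begin{proof}
Normalize $\nu(t_0,t_1)=1$. Cutting repeatedly into two pieces with equal $\nu$ gives nested partitions into $2^j$ intervals, on each of which $\nu\le2^{-j}$. On each interval of the $j$th partition, let $\Phi_j$ be the value of $\Phi$ at the left endpoint. Then $\Phi_0=0$ and $\Phi_j\to\Phi$ uniformly. The difference $\Phi_{j+1}-\Phi_j$ has at most $2^{j+1}$ steps, each of norm at most $2^{-j/2}$. The fifth power of the $S$ norm and the sixth power of the $L^6_tL^\infty_x$ norm are subadditive in the time interval. So \eqref{lin} gives $\|e^{-t\pt_x^3}(\Phi_{j+1}-\Phi_j)\|_Z\ls2^{j/5-j/2}$, which is summable.
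\end{proof}

By Minkowski's inequality we may take $\nu(t,t')=C\|F\|^2_{L^1_xL^2_t([t,t']\times\R)}$. Hence
\begin{equation}\label{duh}
(\pt_t+\pt_x^3)v=\pt_xF\quad\Longrightarrow\quad\|v\|_{Z}\ls\|v(t_0)\|_2+\|F\|_{L^1_xL^2_t}.
\end{equation}

\subsection{Solutions and stability}

A solution is a function that belongs to $C_tL^2_x\cap S$ on compact time intervals and satisfies the Duhamel formula. By \cite{KPV}, each $u_0\in L^2$ has a unique maximal solution, and
\begin{equation}\label{kato}
\|u_x\|_{L^\infty_xL^2_t(J\times\R)}\ls\|u_0\|_2+\|u\|_{S(J)}^5 .
\end{equation}
On compact intervals the solution depends continuously on $u_0$ in all of these norms, and Sobolev regularity persists. We also need the following two results.

\begin{lemma}[Stability, {\cite[Theorem 3.1]{KKSV}, \cite[Lemma 2.3]{ZLL}}]\label{stab}
For each $K$ there are $\eta,C>0$ such that the following holds. Let $\tilde u\in C(J;L^2)$ solve $\tilde u_t+(\tilde u_{xx}+\tilde u^5)_x=\pt_xF$ with $\|\tilde u\|_{S(J)}\le K$ and $\|F\|_{L^1_xL^2_t}\le\eta$, and let $t_0\in J$. Then the solution $u$ of \eqref{kdv} with $u(t_0)=\tilde u(t_0)$ exists on $J$, and
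$$
\|u-\tilde u\|_{L^\infty_tL^2_x\cap S(J)}\le C\|F\|_{L^1_xL^2_t}.
$$
\end{lemma}

\begin{theorem}[{\cite[Theorem 1.5]{ZLL}}]\label{sub}
If $M(u_0)\le m_1<M(Q)$, then $u$ is global and $\|u\|_{S(\R)}\le C(m_1)$.
\end{theorem}

By \eqref{duh}, both conclusions remain true with $Z$ in place of $S$.

\subsection{The linearized operator}

Let $\Lambda=\frac12+y\pt_y$ and $L=-\pt_y^2+1-5Q^4$. Then $\Lambda$ is skew-adjoint, and
$$
LQ'=0,\qquad L\Lambda Q=-2Q .
$$
Martel and Merle \cite{MM1} proved that the form
$$
H(v)=\int3v_y^2+v^2-5Q^4v^2+20yQ^3Q'v^2\,dy
$$
is coercive in $H^1$ on functions orthogonal to $Q$ and $y\Lambda Q$; see also \cite[Section 3]{MMR}. Equivalently, there is $\mu>0$ such that
\begin{equation}\label{coer}
H(v)\ge\mu\|v\|_{H^1}^2-\mu^{-1}\big((v,Q)^2+(v,y\Lambda Q)^2\big),\qquad v\in H^1 .
\end{equation}

\section{Decomposition of a solution weakly close to the soliton}\label{s.dec}

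In Sections \ref{s.dec}--\ref{s.rad} we fix $m<2M(Q)$, and $u$ is a solution as in Theorem \ref{main}. A parameter $B\ge100$ will be chosen in terms of $m$, and then $\delta$ will be chosen in terms of $m$ and $B$. Implicit constants may depend on $m$, but they depend on $B$ only when this is indicated. We write $o(1)$ for a quantity that tends to zero as $\delta\to0$ with $m$ and $B$ fixed, uniformly in $u$ and in time. Set
$$
\zeta(y)=\sech(y/B).
$$

The mass bound leaves room for only one soliton.

\begin{lemma}\label{one}
Suppose that $M(f_n)\le m$, $f_n\rightharpoonup Q$, and $\iota_ng_n^{-1}f_n\rightharpoonup Q$. Then $\iota_n=1$ for large $n$, and $g_n$ tends to the identity.
\end{lemma}

\begin{proof}
If a subsequence of $g_n$ leaves every compact subset of $G$, then $(Q,g_nQ)\to0$ along it. Both $(f_n,Q)$ and $(f_n,\iota_ng_nQ)$ tend to $M(Q)$, so Bessel's inequality gives $m\ge2M(Q)$, which is false. Any limit point $(\iota,g)$ satisfies $\iota gQ=Q$, so $\iota=1$ and $g$ is the identity.
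\end{proof}

\begin{lemma}\label{mod}
For small $\delta$, after replacing $u$ by $-u$ if necessary, there is a locally absolutely continuous path $g(t)=g_{x(t),\lambda(t)}$ such that $\ep=g(t)^{-1}u(t)-Q$ satisfies
\begin{equation}\label{orth}
(\ep,yQ')=(\ep,y\Lambda Q)=0,\qquad\|\ep\|_w=o(1),\qquad M(\ep)\le\frac m2<M(Q).
\end{equation}
\end{lemma}

\begin{proof}
These are the orthogonality conditions of \cite{MM3,DG}. Consider the map
$$
(\lambda,x_0)\mapsto\big((g_{x_0,\lambda}^{-1}f-Q,\,yQ'),\ (g_{x_0,\lambda}^{-1}f-Q,\,y\Lambda Q)\big)
$$
near $(1,0)$. For $f=Q$ it vanishes at $(1,0)$, and its Jacobian matrix there is $\|\Lambda Q\|_2^2$ times the identity. The map and its derivatives involve $f$ only through inner products with a compact family of functions. So the map converges in $C^1$ when $f\rightharpoonup Q$. For $M(f)\le m$ and $\|f-Q\|_w$ small it therefore has a unique zero in a fixed neighborhood of $(1,0)$, and this zero tends to $(1,0)$ as $\|f-Q\|_w\to0$.

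This gives a sign and a group element at each time. By Lemma \ref{one}, they are the only ones for which $\|\ep\|_w$ is small and the orthogonality conditions hold. Hence the sign is constant and $g(t)$ is continuous. Since $u^5\in L^2_tL^1_x$ on compact intervals, inner products of $u(t)$ with Schwartz functions are locally absolutely continuous, uniformly on bounded sets of test functions. The same is then true of $g(t)$. Finally,
\begin{equation}\label{mass}
M(\ep)=M(u)-M(Q)-2(\ep,Q),
\end{equation}
where $(\ep,Q)=o(1)$ and $m-M(Q)<m/2$.
\end{proof}

Define $s=\int_0^t\lambda^{-3}dt'$, $a=\lambda_s/\lambda$ and $b=x_s/\lambda-1$. Then
\begin{equation}\label{eq}
\ep_s=(L\ep)_y+a(\Lambda Q+\Lambda\ep)+b(Q'+\ep_y)-(R(\ep)+\ep^5)_y,
\end{equation}
where $R(\ep)=10Q^3\ep^2+10Q^2\ep^3+5Q\ep^4$. Differentiating the orthogonality conditions gives a linear system for $(a,b)$ whose matrix is $\|\Lambda Q\|_2^2\,\mathrm{Id}+o(1)$. Therefore
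\begin{equation}\label{ab}
|a|+|b|\ls\int e^{-|y|/2}(|\ep|+|\ep|^5)\,dy .
\end{equation}

The point of the next lemma is that the first bound in \eqref{str} does not depend on $B$.

\begin{lemma}\label{block}
If $\delta$ is small in terms of $m$ and $B$, then $s$ runs over $[0,\infty)$, and on every $s$-interval $I$ of length $B$,
\begin{equation}\label{str}
\int_I\|\ep\|_\infty^6\,ds\ls1,\qquad\int_I\|\zeta^{1/2}\ep\|_\infty^4\,ds=o(1).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider a sequence of solutions $u_n$ with $\delta_n\to0$, and an arbitrary starting time for each. Using the symmetries, we take the starting time to be $t=s=0$, with $g_n(0)$ the identity. Thus $u_n(0)=Q+\ep_n(0)$, where $\ep_n(0)\rightharpoonup0$ and $M(\ep_n(0))\le m/2$. Let $w_n$ be the solution of \eqref{kdv} with data $\ep_n(0)$. By Theorem \ref{sub} and \eqref{kato},
\begin{equation}\label{wn}
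\|w_n\|_{Z(\R)}+\|\pt_xw_n\|_{L^\infty_xL^2_t}\ls1 .
\end{equation}

We claim that $w_n\to0$ in $L^2_{\rm loc}(\R^2)$, and that $w_n(t)\rightharpoonup0$ uniformly for bounded $t$. By \eqref{wn}, $w_n$ is bounded in $L^2_tH^1_x$ on bounded rectangles, and $w_n^5$ is bounded in $L^2_tL^1_x$. The equation and the Aubin--Lions lemma show that a subsequence converges in these two senses to some $w\in L^\infty_tL^2_x\cap S(\R)$ with $w(0)=0$. Since $w_n$ is bounded in $L^8_{t,x}$, we also have $w_n^5\to w^5$ in $L^1_{\rm loc}$. So $w$ solves \eqref{kdv} in the sense of distributions. As $w^5\in L^1_xL^2_t$, it satisfies the Duhamel formula. By uniqueness $w=0$, which proves the claim.

On $J=[0,2B]$ put $\tilde u_n=Q(x-t)+w_n$. This function solves \eqref{kdv} with an error $\pt_xF_n$, where $|F_n|\ls_Be^{-|x|}(|w_n|+|w_n|^4)$. By the claim and the mass bound, $e^{-|x|/4}w_n\to0$ in $L^1_xL^2_t(J\times\R)$. Interpolating with the bound in $S$, it also tends to zero in $L^4_xL^8_t$. Hence $F_n\to0$ in $L^1_xL^2_t$. By Lemma \ref{stab}, $u_n$ exists on $J$ for large $n$, and
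$$
u_n-Q(x-t)-w_n\to0\quad\text{in }L^\infty_tL^2_x\cap Z(J).
$$

In particular $u_n(t,\cdot+t)\rightharpoonup Q$ uniformly on $J$. Lemma \ref{one} shows that $\lambda_n(t)\to1$ and $x_n(t)-t\to0$ uniformly on $J$. So $s$ increases by more than $B$ on $J$. Because the starting time was arbitrary, $s$ is unbounded.

It also follows that $g_n(t)\ep_n-w_n\to0$ in $L^6_tL^\infty_x(J\times\R)$. Since $\|g(t)\ep\|_\infty^6\,dt=\|\ep\|_\infty^6\,ds$, the first bound in \eqref{str} follows from \eqref{wn}. Finally, the claim and the local $L^2_tH^1_x$ bound give $w_n\to0$ in $L^2_tL^\infty_x$ on bounded rectangles. By \eqref{wn} the same holds in $L^4_tL^\infty_x$. The region where $|x|$ is large is handled by \eqref{wn} and the decay of $\zeta$. This proves the second bound.
\end{proof}

\section{Virial identities - Proof of Theorem \ref{decay}}\label{s.vir}

Define
$$
A(s)=\int\zeta^2\ep^2\,dy,\qquad N(s)^2=\int\zeta^2(\ep_y^2+\ep^2)\,dy .
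$$
By \eqref{kato}, $N$ is locally square integrable. We have $A\le\min(N^2,m)$, and the fundamental theorem of calculus gives $\|\zeta\ep\|_\infty^2\le\|\zeta\ep^2\|_\infty\ls N$. It follows that $\int\zeta^2\ep^6\ls N^2$, and hence
\begin{equation}\label{gn}
\int\zeta^2|\ep|^p\,dy\ls N^2,\qquad2\le p\le6 .
\end{equation}
The constant here is not small. The subcritical terms, however, are small.

\begin{lemma}\label{err}
For almost every $s$,
\begin{gather}
|a|+|b|\ls(1+\|\ep\|_\infty^3)A^{1/2},\qquad(|a|+|b|)A^{1/2}\ls N^2,\label{ab2}\\
\int e^{-|y|/2}(|\ep|^3+|\ep|^5)\,dy+(|a|+|b|)\int(1+|y|)\zeta^2\ep^2\,dy=o(1)N^2 .\label{small}
\end{gather}
\end{lemma}

\begin{proof}
Let $k=\|e^{-|y|/20}\ep\|_\infty$ and $k'=\|(1+|y|)\zeta\ep\|_2$, so that $k\ls N^{1/2}$ and $k'\ls B$. By \eqref{ab}, $|a|+|b|\ls(1+k^3)A^{1/2}$. Considering $N\le1$ and $N\ge1$ separately shows that $(1+k^3)A\ls N^2$. This proves \eqref{ab2}.

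The left side of \eqref{small} is bounded by a constant times
$$
\big(k+k^3+(1+k^3)k'\big)A .
$$
If $N\ge N_0\ge1$, this is $O(BN^{3/2})=O(BN_0^{-1/2})N^2$. If $N\le N_0$, then $\zeta\ep$ is bounded in $H^1$. Since $\|\ep\|_w=o(1)$, Rellich's theorem makes $\ep$ uniformly small on any fixed interval. The weights $e^{-|y|/20}/\zeta$ and $(1+|y|)\zeta$ vanish at infinity, so $k+k'\to0$ as $\delta\to0$ with $N_0$ fixed. Taking first $N_0$ large and then $\delta$ small proves \eqref{small}.
\end{proof}

Let $\varphi$ be smooth and bounded, with $|\varphi'|+|\varphi'''|\ls\zeta^2$. From \eqref{eq},
\begin{equation}\label{id}
\begin{aligned}
\frac{d}{ds}\int\varphi\ep^2={}&-\int\varphi'(3\ep_y^2+\ep^2)+\int\varphi'''\ep^2+5\int(\varphi'Q^4-4\varphi Q^3Q')\ep^2\\
&+\frac53\int\varphi'\ep^6+2a\int\varphi\ep\Lambda Q+2b\int\varphi\ep Q'\\
&-\int(ay+b)\varphi'\ep^2+2\int(\varphi\ep)_yR(\ep).
\end{aligned}
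\end{equation}
To justify this in integrated form, approximate $u$ by smooth solutions on a compact interval, keep the path $g(t)$ fixed, and use continuous dependence in the norms of Section 2. After an integration by parts, the last integral is a sum of integrals of $\ep^3,\ep^4,\ep^5$ against functions of size $(1+\|\varphi\|_\infty)e^{-|y|}$. So for each weight used below, the last line of \eqref{id} is $o(1)N^2$ by \eqref{small}.

We first show that the sextic term is small on average.

\begin{lemma}\label{six}
For small $\delta$ and every interval $I$ of length $B$,
\begin{equation}\label{supA}
\sup_IA\ls\int_IN^2\,ds,\qquad\int_I\int\zeta^2\ep^6\,dy\,ds\le\big(O(B^{-2/3})+o(1)\big)\int_IN^2\,ds .
\end{equation}
\end{lemma}

\begin{proof}
With $\varphi=\zeta^2$, the estimates \eqref{gn}--\eqref{small} give $|A_s|\ls N^2$. Since $A\le N^2$, the first bound follows.

Next take $\varphi=\zeta^2-\zeta^4$ and let $A_1=\int\varphi\ep^2$. Now
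$$
0\le\varphi\le y^2/B^2,\qquad|\varphi'|+|\varphi'''|\ls\zeta^2/B .
$$
So every term on the right of \eqref{id} is $O(N^2/B)$ once $\delta$ is small. Therefore
$$
\sup_IA_1\le\frac1B\int_IA_1\,ds+\int_I|\pt_sA_1|\,ds\ls\frac1B\int_IN^2\,ds .
$$
We have
$$
\int\zeta^2\ep^6\,dy\le\|\ep\|_\infty^4A_1+\|\zeta^{1/2}\ep\|_\infty^4A .
$$
By \eqref{str} and H\"older's inequality, $\int_I\|\ep\|_\infty^4\,ds\ls B^{1/3}$. The second part of \eqref{str} controls the other term, and the lemma follows.
\end{proof}

Next we treat the direction $Q$ in \eqref{coer}. Put
$$
P(y)=\zeta(y)^2\int_0^y\Lambda Q,\qquad q(s)=(\ep,Q),\qquad j(s)=(\ep,P).
$$
Then $|q|\ls A^{1/2}$, and both $q$ and $j$ are $o(1)$.

\begin{lemma}\label{qj}
We have $(qj)_s=2q^2+\big(O(B^{-1/2})+o(1)\big)N^2$.
\end{lemma}

\begin{proof}
Since $LQ'=0$ and $(\Lambda Q,Q)=(Q',Q)=0$,
$$
q_s=-a(\ep,\Lambda Q)-b(\ep,Q')+(R(\ep)+\ep^5,Q')=O(N^2).
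$$
Hence $q_sj=o(1)N^2$. Also,
$$
j_s=-(\ep,LP')+a(\Lambda Q,P)-b(Q,P')-a(\ep,\Lambda P)-b(\ep,P')+(R(\ep)+\ep^5,P').
$$
The last three terms are $O_B(N^2)$ by \eqref{gn} and \eqref{ab2}, so they contribute $o(1)N^2$ to $qj_s$. The function $P$ is odd, so $(\Lambda Q,P)=0$.

Write $P'=\Lambda Q+e$, where
$$
e=(\zeta^2-1)\Lambda Q+(\zeta^2)'\int_0^y\Lambda Q,\qquad|e|+|e''|\ls\zeta^2/B .
$$
Then $(Q,P')=(Q,e)=O(1/B)$, which gives $qb(Q,P')=O(N^2/B)$. Finally $L\Lambda Q=-2Q$ and $\|\zeta\|_2\ls B^{1/2}$, so
$$
-(\ep,LP')=2q+O\Big(\frac1B\int\zeta^2|\ep|\Big)=2q+O(B^{-1/2}A^{1/2}).
$$
Multiplying by $q$ completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{decay}}]
Apply \eqref{id} with the weight $\psi(y)=B\tanh(y/B)$. It satisfies
$$
\psi'=\zeta^2,\qquad|\psi'''|\ls\zeta^2/B^2,\qquad|\psi-y|+|\psi-y\zeta^2|\ls|y|^3/B^2 .
$$
Let $v=\zeta\ep$. The first line on the right of \eqref{id} equals $-H(v)+O(N^2/B)$. By \eqref{orth} we may replace $\psi$ by $\psi-y$ in the terms containing $\ep\Lambda Q$ and $\ep Q'$. These terms are then $O(N^2/B^2)$ by \eqref{ab2}. Moreover,
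$$
\|v\|_{H^1}^2=(1+O(B^{-1}))N^2,\qquad(v,Q)=q+O(N/B),\qquad(v,y\Lambda Q)=O(N/B).
$$
So \eqref{coer} gives
$$
\frac d{ds}\int\psi\ep^2\le\big(-\mu+O(B^{-1})+o(1)\big)N^2+\frac2\mu q^2+\frac53\int\zeta^2\ep^6 .
$$

Set $\mathcal M=\int\psi\ep^2-\mu^{-1}qj$. By Lemmas \ref{six} and \ref{qj}, for every $s_0\ge0$,
$$
\mathcal M(s_0+B)-\mathcal M(s_0)\le\big(-\mu+O(B^{-1/2})+o(1)\big)\int_{s_0}^{s_0+B}N^2\,ds .
$$
Fix $B$, and then $\delta$, so that the coefficient is at most $-\mu/2$. Since $|\mathcal M|\ls B$, summing over consecutive intervals yields $\int_0^\infty N^2ds\le C(m)$.

By the first parts of \eqref{supA} and \eqref{str}, it follows that
\begin{equation}\label{f}
\lim_{s\to\infty}A(s)=0,\qquad\int_0^\infty h(s)^2\,ds\le C(m),\quad\text{where }h=(1+\|\ep\|_\infty^3)A^{1/2}.
\end{equation}
Since $|a|+|b|\ls h$ and $e^{-|y|}\ls\zeta^2$, the theorem is proved.
\end{proof}

\section{Convergence of the radiation - Proof of Theorem \ref{main}}\label{s.rad}

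From now on $B$ is fixed. Free waves obey a local smoothing estimate in the frame of the soliton.

\begin{lemma}\label{path}
Let $v_0\in L^2$ and $v(s)=g(t)^{-1}e^{-t\pt_x^3}v_0$. Put $N_v^2=\int\zeta^2(v_y^2+v^2)\,dy$. Then $\int_0^\infty N_v^2\,ds\ls\|v_0\|_2^2$.
\end{lemma}

\begin{proof}
We may assume that $v_0$ is a Schwartz function. Since $v_s=-v_{yyy}+(1+b)v_y+a\Lambda v$,
\begin{align*}
\frac d{ds}\int\psi v^2&=-\int\zeta^2(3v_y^2+v^2)+\int\psi'''v^2-\int(ay+b)\zeta^2v^2\\
&\le-\frac12N_v^2+C(|a|+|b|)\|v_0\|_2N_v\le-\frac14N_v^2+C'(a^2+b^2)\|v_0\|_2^2 .
\end{align*}
Now integrate, using Theorem \ref{decay} and $|\psi|\le B$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Theorem \ref{decay} gives \eqref{par}, and \eqref{f} gives $\ep\to0$ in $L^2_{\rm loc}$. Let $r=u-g(t)Q=g(t)\ep$. By \eqref{eq},
$$
r_t+(r_{xx}+r^5)_x=\lambda^{-3}g(t)\mathcal F,\qquad\mathcal F=a\Lambda Q+bQ'-(5Q^4\ep+R(\ep))_y .
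$$
For $v$ as in Lemma \ref{path}, an integration by parts gives $|(\mathcal F,v)|\ls hN_v$. Fix $t_1<T$ and put
$$
\Phi(t)=\int_{t_1}^te^{t'\pt_x^3}\lambda^{-3}g(t')\mathcal F\,dt',\qquad z(t)=e^{-t\pt_x^3}\Phi(t).
$$
By duality and Lemma \ref{path},
\begin{equation}\label{Phi}
\|\Phi(t')-\Phi(t)\|_2^2\ls\int_{s(t)}^{s(t')}h^2\,ds .
\end{equation}
Lemma \ref{ck} and \eqref{f} now show that $\|z\|_{S([t_1,T))}\to0$ as $t_1\to T$.

The function $\tilde r=r-z$ solves \eqref{kdv} with the error $\pt_x(\tilde r^5-(\tilde r+z)^5)$, and $M(\tilde r(t_1))\le m/2$. Let $K$ be the bound in Theorem \ref{sub} for the mass $m/2$. Suppose that $\|\tilde r\|_{S([t_1,t])}\le K+2$. If $t_1$ is close enough to $T$, independently of $t$, the error is small enough for Lemma \ref{stab} to give $\|\tilde r\|_{S([t_1,t])}\le K+1$. By continuity this bound holds for all $t<T$. Hence $r\in S([t_1,T))$.

Dominated convergence gives $\|r^5\|_{L^1_xL^2_t([t,T)\times\R)}\to0$ as $t\to T$. By the Duhamel formula, \eqref{lin} and \eqref{Phi}, $e^{t\pt_x^3}r(t)$ converges in $L^2$ to some $u_+$. This is the first part of \eqref{res}. The second follows from \eqref{mass}, since $(\ep,Q)\to0$.
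\end{proof}

\section{Finite energy solutions - Proof of Theorem \ref{energy}}\label{s.en}

\subsection{The mass coordinate}

Let $u$ be as in Theorem \ref{energy}. Define
$$
\theta(t,x)=\frac2{\sqrt3}\int_{-\infty}^xu(t,x')^2\,dx'\in[0,\Theta],\qquad\Theta=\frac{\pi M(u)}{M(Q)}<2\pi,
$$
and regard $\rho=u^2/\sqrt3$ as a function of $(t,\theta)$. Then $d\theta=2\rho\,dx$, and $\rho(t)\in H^1_0(0,\Theta)$ with $\rho'=u_x/u$. In this section primes denote derivatives in $\theta$. Set
$$
n(t)^2=\int\rho'^2\,d\theta=\frac2{\sqrt3}\|u_x(t)\|_2^2,\qquad f(t,\theta)=\frac{\rho(t,\theta)}{n(t)} .
$$
We have $\int(\rho'^2-\rho^2)\,d\theta=\frac4{\sqrt3}E(u)$. So the hypothesis of Theorem \ref{energy} gives
\begin{equation}\label{neg}
\int f'^2\,d\theta=1,\qquad\liminf_{t\to T}\int f^2\,d\theta\ge1 .
\end{equation}

For $\Gamma\in C_c^\infty(0,\Theta)$ let $X_\Gamma(t)=\int\Gamma(\theta(t,x))\,dx$. Local conservation of mass reads $\theta_t=-2\rho_{xx}+2\sqrt3\,u_x^2-10\rho^3$. Integrating by parts twice in the first term, we find
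\begin{equation}\label{X}
\frac{dX_\Gamma}{dt}=n^2\int\big(\Gamma'(3f'^2-5f^2)-2\Gamma'''f^2\big)\,d\theta .
\end{equation}
When written in the variable $x$, this identity extends from smooth solutions to $H^1$ solutions by approximation. Since $dx=d\theta/(2nf)$ where $f>0$, we also have
\begin{equation}\label{width}
2n(t)\,|X_\Gamma(t)|\min_{\operatorname{supp}\Gamma}f(t)\le\|\Gamma\|_{L^1}.
\end{equation}

The following lemma describes the time averages of \eqref{X}.

\begin{lemma}\label{ode}
Let $\ell<2\pi$, let $\phi\in H^1_0(0,\ell)$ be nonzero, and put $U=\phi^2$. Let $\omega\ge\phi'^2$ be a finite measure on $(0,\ell)$ with $\int(\omega-U)\le0$. If $2U''-3\omega+5U$ equals a constant $c$ on $(0,\ell)$, then $\ell\le\pi$.
\end{lemma}

\begin{proof}
Suppose that $\ell>\pi$. The equation shows that $U'$ has bounded variation. Since $U=o(\theta)$ at $0$, we have $U'(0+)=0$, and likewise $U'(\ell-)=0$. With $F(\theta)=\int_0^\theta U$, integration gives
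$$
2F''+2F-c\theta=3\int_0^\theta(\omega-U)\quad\text{for almost every }\theta .
$$
Letting $\theta\to\ell$, we get
\begin{equation}\label{upper}
F(\ell)\le c\ell/2 .
\end{equation}
In particular $c>0$. For $\theta<\pi$,
$$
\int_0^\theta(\phi'^2-\phi^2)=\int_0^\theta(\phi'-\phi\cot)^2+U(\theta)\cot\theta .
$$
Hence $2F''-3\cot\theta\,F'+2F\ge c\theta$ on $(0,\pi)$. The function $cF_0$, where $F_0(\theta)=\int_0^\theta\sin^2$, satisfies this with equality. Therefore $Y=(F-cF_0)/\sin\theta$ satisfies
$$
(\sin^{1/2}\theta\;Y')'\ge\frac32\cos^2\theta\,\sin^{-3/2}\theta\;Y .
$$
Both $Y$ and $Y'$ tend to zero at $0$. So the negative part $Y_-=\max(-Y,0)$ obeys
\begin{equation}\label{volt}
Y_-(\theta)\le\frac32\int_0^\theta\sin^{-1/2}\theta_1\int_0^{\theta_1}\cos^2\theta_2\,\sin^{-3/2}\theta_2\;Y_-(\theta_2)\,d\theta_2\,d\theta_1 .
\end{equation}

Since $F\ge0$, the number $K=\sup_{(0,1]}Y_-/\sin^2$ is finite. Using $\cos^2\le\cos$ on $(0,1]$, we deduce from \eqref{volt} that
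$$
Y_-(\theta)\le K(1-\cos\theta)\le\frac{K\sin^2\theta}{1+\cos1},\qquad0<\theta\le1 .
$$
Thus $K=0$. Gronwall's inequality applied to \eqref{volt} then gives $Y\ge0$ on $(0,\pi)$.

As $\pi/2<\ell/2<\pi$, it follows that $\int_0^{\ell/2}U\ge cF_0(\ell/2)>c\ell/4$. By reflection, the same holds for $\int_{\ell/2}^\ell U$. This contradicts \eqref{upper}.
\end{proof}

\subsection{Proof of Theorem \ref{energy}}

Suppose first that the conclusions of Theorem \ref{main} hold on $[t_0,T)$. Then $\lambda_s/\lambda\in L^2(ds)$. If $s$ were bounded, $\lambda$ and $x$ would have finite limits with $\lambda>0$, $T$ would be finite, and $u(t)$ would converge in $L^2$ by \eqref{res}. This contradicts the maximality of $T$, so $s\to\infty$. On $s$-intervals of any fixed length, $\lambda$ varies by a factor that tends to $1$. Since $dt=\lambda^3ds$, we get $d(t)/\lambda(t)^3\to\infty$. Local convergence to $\iota Q$ gives $\|u_x\|_2\gtrsim1/\lambda$, and \eqref{rate} follows.

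Now assume \eqref{rate}. By Theorem \ref{main}, it suffices to show that for every $\delta>0$ the solution is weakly $\delta$-close to $Q$ near $T$. Suppose that this fails at a sequence of times $t_k\to T$.

\medskip
{\bf Step 1.} (More than the mass of $Q$ is concentrated at the times $t_k$.)

Along a subsequence, $f(t_k)\to f_\infty$ uniformly and weakly in $H^1_0$. By \eqref{neg}, $\int f_\infty'^2\le1\le\int f_\infty^2$.

Suppose that no component of $\{f_\infty>0\}$ is longer than $\pi$. Then equality holds in Wirtinger's inequality on each component, so $f_\infty=c\sin(\theta-\alpha)$ on some interval $(\alpha,\alpha+\pi)$, with $c>0$. Choose $x_k$ with $\theta(t_k,x_k)=\alpha+\pi/2$, and let $\lambda_k=1/(c\,n(t_k))$. The function $\theta_k(y)=\theta(t_k,x_k+\lambda_ky)$ solves $\pt_y\theta_k=2f(t_k,\theta_k)/c$. It therefore converges locally uniformly to the solution of $\pt_y\theta=2\sin(\theta-\alpha)$ with $\theta(0)=\alpha+\pi/2$, for which $\sin(\theta-\alpha)=\sech2y$. Hence
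$$
\big(g_{x_k,\lambda_k}^{-1}u(t_k)\big)^2=\frac{\sqrt3}{c}f(t_k,\theta_k)\to Q^2\quad\text{locally uniformly}.
$$
Up to sign, $g_{x_k,\lambda_k}^{-1}u(t_k)\rightharpoonup Q$. This contradicts the choice of $t_k$.

So there is an open interval $W$, with $|W|>\pi$, on whose closure $f_\infty$ is positive. By \eqref{width},
\begin{equation}\label{conc}
|X_\Gamma(t_k)|\ls_\Gamma1/n(t_k)\qquad\text{for }\Gamma\in C_c^\infty(W).
\end{equation}

\medskip
{\bf Step 2.} (Rescaling time.)

We choose intervals $J_k$ and put $D_k=\int_{J_k}n^2\,dt$.

If $\int_0^Tn^2\,dt=\infty$, let $J_k=[0,t_k]$. In this case \eqref{rate} implies $n(t)\int_0^tn^2\to\infty$ as $t\to T$.

If $\int_0^Tn^2\,dt<\infty$, then \eqref{rate} implies $T<\infty$ and $n(t)\int_t^Tn^2\to\infty$. Let $J_k=[t_k,t_{k'}]$, with $k'$ so large that $D_k\ge\frac12\int_{t_k}^Tn^2$.

Parametrize $J_k$ by $\tau\in[0,1]$, where $d\tau=n^2dt/D_k$. In both cases, for each fixed $\tau>0$,
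\begin{equation}\label{sep}
t\to T\quad\text{and}\quad D_k\,n(t)\to\infty\qquad\text{as }k\to\infty .
\end{equation}
Write $f_k(\tau)=f(t)$ and $X_{k,\Gamma}(\tau)=X_\Gamma(t)/D_k$. By \eqref{X}, these last functions are Lipschitz in $\tau$, uniformly in $k$. By \eqref{conc} and the choice of $J_k$,
\begin{equation}\label{ends}
X_{k,\Gamma}(0)\to0,\qquad X_{k,\Gamma}(1)\to0\qquad\text{for }\Gamma\in C_c^\infty(W).
\end{equation}

Pass to a subsequence along which $f_k^2\to U$ weak-$*$ in $L^\infty_\tau H^1_0$, and $f_k'^2\,d\theta\,d\tau\to\omega(\tau)\,d\tau$ as measures. Here $\omega(\tau)$ is a probability measure on $[0,\Theta]$. For rational $\kappa$, the inequality $f_k'^2\ge\kappa(f_k^2)'-\kappa^2f_k^2$ passes to the limit. Optimizing in $\kappa$, and using \eqref{neg}, we find that for almost every $\tau$,
\begin{equation}\label{lim}
\phi:=\sqrt U\in H^1_0(0,\Theta),\qquad\omega\ge\phi'^2,\qquad\int U\ge1=\int\omega .
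\end{equation}
Define the distribution $V(\tau)=2U''-3\omega+5U$. By \eqref{X},
\begin{equation}\label{V}
X_{k,\Gamma}(\tau_2)-X_{k,\Gamma}(\tau_1)\to-\int_{\tau_1}^{\tau_2}\langle V(\tau),\Gamma'\rangle\,d\tau .
\end{equation}

\medskip
{\bf Step 3.} (For almost every $\tau$, $V(\tau)$ is locally constant on $\{U(\tau)>0\}$.)

For each open interval $I\subset(0,\Theta)$ with rational endpoints, fix a countable family of nonnegative functions $\Gamma$ whose span is dense in $C_c^\infty(I)$. After a diagonal argument, each $X_{k,\Gamma}$ converges to a limit $\xi_\Gamma$, which is either a nonnegative Lipschitz function or identically $+\infty$.

If $\tau>0$ and $\xi_\Gamma(\tau)>0$, then \eqref{width} and \eqref{sep} show that $\inf_If_k(\tau)\to0$. Since $\|f_k'\|_2=1$, we get $\limsup_k\sup_If_k(\tau)^2\le|I|$. Hence $U(\tau)\le|I|$ on $I$ for almost every such $\tau$.

On the other hand, the derivative of $\xi_\Gamma$ vanishes almost everywhere on its zero set. By \eqref{V}, $\langle V(\tau),\Gamma'\rangle=0$ for almost every $\tau$ in that set.

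Discard these countably many null sets. If $U(\tau,\theta_0)>0$, choose $I\ni\theta_0$ with $|I|<U(\tau,\theta_0)$. Then $\xi_\Gamma(\tau)=0$ for every $\Gamma$ in the family attached to $I$, and so $V(\tau)$ is constant on $I$.

\medskip
{\bf Step 4.} (Conclusion.)

Fix $\tau$ for which \eqref{lim} and Step 3 hold. On a component of $\{U>0\}$ of length $\ell$, Wirtinger's inequality gives
$$
\int(\omega-U)\ge\Big(\frac{\pi^2}{\ell^2}-1\Big)\int U .
$$
By \eqref{lim}, some component has length at least $\pi$. Since $\Theta<2\pi$, every other component is shorter than $\pi$ and makes a positive contribution. So $\int(\omega-U)\le0$ on the long component, and Lemma \ref{ode} shows that its length is exactly $\pi$.

Equality must now hold everywhere. Thus $\omega=\phi'^2$, and $U=\frac2\pi\sin^2(\theta-\alpha)$ on an interval $(\alpha,\alpha+\pi)$ depending on $\tau$, with $U=0$ elsewhere. A direct computation gives
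$$
V(\tau)=\frac2\pi\mathbf 1_{(\alpha,\alpha+\pi)} .
$$

Let $\bar V=\int_0^1V(\tau)\,d\tau$. This function is nonnegative and has integral $2$. By \eqref{ends} and \eqref{V}, it is constant on $W$. Every subinterval of $(0,\Theta)$ of length at least $\pi$ contains the nonempty interval $(\Theta-\pi,\pi)$. Hence $\bar V=2/\pi$ on that interval, and therefore on all of $W$. It follows that $|W|\le\pi$, which contradicts Step 1. \qed

\end{document}
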